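\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nn}{{(n)}}
\newcommand{\Asl}{\mathrm{Asl}}

\begin{document}

\title[A short proof of aging in the GREM-like trap model]{A short proof of aging in the GREM-like trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gayrard and G\"un determined, for almost every environment, the aging behavior of the GREM-like trap model on a tree with $L$ levels. They also showed that its clock processes converge jointly to subordinators embedded in Neveu's continuous state branching process. We give a short proof of both theorems under the original hypotheses. The two-time correlation function is obtained from a recursion for Laplace transforms and a renewal identity, with no use of point processes or of convergence in path space. A single averaging lemma handles the aging and the non-aging levels. The same estimates reduce the joint convergence of the clocks to a statement about sums of independent variables.
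\end{abstract}

\maketitle

\section{Introduction}

A trap model replaces the dynamics of a spin glass by a Markov process that hops between traps of random, heavy tailed depths. Bouchaud \cite{Bou92} proposed such models to explain aging: the older the system, the deeper the trap it occupies, and the longer it takes to decorrelate. On the complete graph the limiting correlation function is given by the generalized arcsine law. This was first derived by renewal arguments \cite{BD95}, which also served to prove aging in the REM \cite{BBG03}. It was later explained by the convergence of a \emph{clock process} to a stable subordinator, and this has become the usual method of proof \cite{BC08}.

Hierarchical landscapes lead to trap models on trees. A first one is due to Bouchaud and Dean \cite{BD95}; see \cite{FH25} for its scaling limits. A second one, designed for the GREM, was studied by Sasaki and Nemoto \cite{SN00}, who predicted arcsine laws whose parameters are products of the tail exponents of the levels. Gayrard and G\"un \cite{GG} proved this prediction for almost every environment. They also found that the levels stop aging one after the other as the time scale grows, and they identified the joint limit of the clock processes of the levels that still age.

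The purpose of this paper is to give a simpler proof of the two theorems of \cite{GG}. The results are theirs, and only the argument is new.

\subsection{The GREM-like trap model}

Fix $L\in\mathbb N$ and $0<\alpha_1<\dots<\alpha_L<1$. Let $[n]=\{1,\dots,n\}$ and $V_k=[n]^k$, with $V_0=\{\emptyset\}$. We regard $V_k$ as the $k$-th level of a tree in which the children of $v$ are the words $vj$, $j\in[n]$. The ancestor on level $k$ of a leaf $\mu\in V_L$ is written $\mu|_k$, and $\langle\mu,\mu'\rangle=\max\{k:\mu|_k=\mu'|_k\}$.

The environment consists of independent depths $\tau_v$ with
\begin{equation}\label{pareto}
\pp(\tau_v\ge u)=u^{-\alpha_k},\qquad u\ge1,\quad v\in V_k,\quad 1\le k\le L.
\end{equation}
We put $\lambda(v)=1/\tau_v$ and $\lambda(\emptyset)=0$. The environments for all values of $n$ live on one probability space $(\Omega,\F,\pp)$, with expectation $\E$. Dependence on $n$ is mostly left out of the notation.

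Given the environment, the process $X$ starts from a uniformly chosen leaf. It stays at a leaf $\mu$ for an exponential time of mean $\tau_\mu$. It then selects $j\in\{0,\dots,L-1\}$ with probability
\begin{equation}\label{pivot}
\big(1-\lambda(\mu|_j)\big)\prod_{i=j+1}^{L-1}\lambda(\mu|_i)
\end{equation}
and moves to a uniformly chosen leaf below $\mu|_j$, possibly $\mu$ itself. This move is called a jump from level $j+1$. We write $\Pp$ and $\Ee$ for probability and expectation in a fixed environment.

For $1\le k\le L$ let
\begin{equation}
\Pi_k(t,t')=\Pp\big(\langle X(t),X(t+u)\rangle\ge k\text{ for all }u\in[0,t']\big).
\end{equation}
Given a non-decreasing $q:[0,1]\to[0,1]$ with $q(0)=0$ and $q(1)=1$, the two-time correlation function is
\begin{equation}
C_L(t,t')=\sum_{k=1}^L\Big[q\Big(\frac kL\Big)-q\Big(\frac{k-1}L\Big)\Big]\Pi_k(t,t').
\end{equation}

\subsection{The limit of the two-time correlation function}

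The critical exponents of the model are $d_1>\dots>d_L$, where
\begin{equation}
d_k=1+\sum_{i=k}^L\Big(\frac1{\alpha_i}-1\Big),\qquad d_{L+1}=1.
\end{equation}
Throughout the paper the time scale is
\begin{equation}\label{rho}
c_n=n^\rho,\qquad \rho\in(0,d_1)\setminus\{d_2,\dots,d_L\}.
\end{equation}
We set $l=\max\{k\le L:\rho<d_k\}$, and $\bar\alpha_k=\alpha_k\alpha_{k+1}\cdots\alpha_l$ for $k\le l$. The generalized arcsine law with parameter $\beta\in(0,1)$ has distribution function
\begin{equation}\label{asl}
\Asl_\beta(u)=\frac{\sin\pi\beta}{\pi}\int_0^u x^{\beta-1}(1-x)^{-\beta}\,dx,\qquad 0\le u\le1.
\end{equation}

\begin{theorem}[Theorem 1.1 in \cite{GG}]\label{aging}
Assume \eqref{rho}. For $\pp$-almost every environment and all $\theta>0$,
\begin{equation}
\lim_{n\to\infty}\Pi_k(c_n,\theta c_n)=
\begin{cases}
\Asl_{\bar\alpha_k}\big(\frac1{1+\theta}\big),&1\le k\le l,\\[2pt]
0,&l<k\le L.
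\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{corr}
\lim_{n\to\infty}C_L(c_n,\theta c_n)=\sum_{k=1}^{l}\Big[q\Big(\frac kL\Big)-q\Big(\frac{k-1}L\Big)\Big]\Asl_{\bar\alpha_k}\Big(\frac1{1+\theta}\Big).
\end{equation}
\end{theorem}

We call the levels $k\le l$ aging and the others non-aging. The limit $L\to\infty$ in Corollary 1.2 of \cite{GG} is a Riemann sum limit of the right side of \eqref{corr}, and we do not repeat that computation.

We now compare our proof with earlier work. In \cite{GG} the dynamics is encoded in a cascade of point processes, which is shown to converge to a Poisson cascade. The clocks are functionals of this cascade. Truncated versions of these functionals are proved to be continuous, the truncation is removed, and the arcsine law for subordinators gives the result on the aging levels. The non-aging levels require a second truncation and an estimate on exceptional vertices. Remark 1.5 of \cite{GG} mentions that the convergence of each clock separately could be obtained more quickly from \cite{DR78}. That route still passes through a functional limit theorem, and it concerns the aging levels only. The related papers \cite{FGG14,FP14,FG18} study time scales close to equilibrium, where the limit is a $K$ process.

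Our proof of Theorem \ref{aging} replaces these steps by a computation whose only outside tools are Bernstein's inequality and the continuity theorem for Laplace transforms. Several of its ingredients are known. The recursion \eqref{rec} is equivalent to equation (3.6) of \cite{SN00}. There it is assumed to be self-averaging, and a formal inversion of a double Laplace transform leads to the arcsine laws. The recursion is also used on the non-aging levels in Lemma 2.3 of \cite{GG}. From \cite{GG} we take, in addition, the construction of the dynamics from geometric variables and the idea of obtaining uniformity over vertices from a concentration inequality. The double Laplace transform of the overshoot is a classical tool of renewal theory; see for instance \cite{GL01}.

The simplification comes from three observations. First, after conditioning on the upper levels, the double Laplace transform is an \emph{average} of the expressions familiar from renewal theory, see \eqref{renewal}. We therefore never need to know where the process is. Second, on the non-aging levels the recursion is linear up to an explicit error, see \eqref{sandwich}. Third, this linearity excludes long sojourns, so the absence of aging follows from the lemma that proves aging, applied with limit zero.

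\subsection{The limit of the clock processes}

Let $S_k(i)$ be the time of the $i$-th jump of $X$ from a level in $\{1,\dots,k\}$, and let $S_k(0)=0$. Define scales $a_k=a_k(n)$ by
\begin{equation}\label{scales}
a_k=n^{1+\rho-d_k}\quad(l<k\le L+1),\qquad a_k=a_{k+1}^{\alpha_k}\quad(1\le k\le l).
\end{equation}
Then $a_{L+1}=c_n$. From \eqref{rho} and $d_k=d_{k+1}+1/\alpha_k-1$ we get
\begin{equation}\label{low}
\frac n{a_k}\to0\quad\text{and}\quad\frac{a_k}{n\,a_{k+1}}=n^{-1/\alpha_k}\qquad\text{for }l<k\le L.
\end{equation}
Moreover $a_{l+1}$ is a positive power of $n$ and $a_l=n^{1-\alpha_l(d_l-\rho)}$, so that
\begin{equation}\label{high}
a_k\text{ and }n/a_k\text{ are positive powers of }n\qquad\text{for }1\le k\le l.
\end{equation}
The rescaled clocks are $S_k^\nn(t)=S_k(\lfloor a_kt\rfloor)/c_n$, $t\ge0$.

A subordinator $A$ is said to have exponent $\phi$ if $Ee^{-sA(t)}=e^{-t\phi(s)}$. By Proposition 1 of \cite{BL00}, Neveu's continuous state branching process is represented by a family of subordinators $(Z_{x,y})_{0\le x\le y}$ with the following properties. The exponent of $Z_{x,y}$ is $s^{\exp(x-y)}$. For $x_0\le\dots\le x_m$, the processes $Z_{x_0,x_1},\dots,Z_{x_{m-1},x_m}$ are independent, and almost surely $Z_{x_0,x_m}=Z_{x_{m-1},x_m}\circ\dots\circ Z_{x_0,x_1}$. Put $R_0=0$ and $R_k=-\log(\alpha_1\cdots\alpha_k)$. In the notation of \cite{GG}, $R_k=R(k/L)$.

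\begin{theorem}[Theorem 1.4 in \cite{GG}]\label{clocks}
Assume \eqref{rho}. There are constants $b_1,\dots,b_l>0$ such that, for $\pp$-almost every environment,
\begin{equation}
\big(S_k^\nn:1\le k\le l\big)\Longrightarrow\big(Z_{R_{k-1},R_l}(b_k\,\cdot):1\le k\le l\big)
\end{equation}
in $D([0,\infty))^l$ with the product of the Skorohod $J_1$ topologies.
\end{theorem}

\begin{remark}
We have corrected two misprints in the arXiv version of \cite{GG}, where $l$ is called $l^*$. The two exponents in \eqref{asl} are interchanged there; the function that arises in the proof in \cite{GG}, and in \cite{SN00}, is \eqref{asl}. Also, the closed formula given there for the scales of the aging levels contains $d_l$ in place of $d_{l+1}$. Our definition \eqref{scales} is the relation that is stated right after that formula and used in the proofs.
\end{remark}

Section \ref{sec2} sets up the recursion, proves the one proposition about the environment that we need, and deduces Theorem \ref{clocks}. Section \ref{sec3} proves Theorem \ref{aging}. It does not use Theorem \ref{clocks}, and can be read directly after Subsection \ref{sec22}.

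\section{Convergence of the clocks}\label{sec2}

\subsection{Description of the dynamics through nested visits}

We define visits recursively, starting from the leaves. A \emph{visit} to a leaf $w$ lasts an exponential time of mean $\tau_w$. A \emph{step} at a vertex $v\notin V_L$ is a visit to a uniformly chosen child of $v$. A visit to $v\in V_k$, $1\le k<L$, consists of $G$ consecutive independent steps at $v$, where $G$ is independent of the steps and geometric on $\{1,2,\dots\}$ with mean $\tau_v$.

Perform an infinite sequence of independent steps at the root, and record the leaf being visited at each time. The resulting process is $X$. Indeed, a visit to $v$ ends after each of its steps with probability $\lambda(v)$, independently of the past. So when a visit to a leaf $\mu$ ends, \eqref{pivot} is the probability that the visits to $\mu|_{L-1},\dots,\mu|_{j+1}$ end with it while a new step begins at $\mu|_j$. That step starts at a uniformly chosen leaf below $\mu|_j$. In this construction $S_k(i)$ is the time at which the $i$-th visit on level $k$ ends.

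For $k<L$, let $\F_k$ be generated by the vertices and the numbers of steps of all the successive visits on levels $1,\dots,k$, with $\F_0$ trivial. Then $\F_{k-1}$ determines the parent $v_i\in V_{k-1}$ of the vertex of the $i$-th visit on level $k$. By construction,
\begin{equation}\label{indep}
\begin{gathered}
\text{given $\F_{k-1}$, the visits on level $k$ are independent,}\\
\text{and the $i$-th one has the law of a step at $v_i$.}
\end{gathered}
\end{equation}

For $v\in V_{k-1}$, $1\le k\le L$, let $c_n\sigma_v$ be the duration of a step at $v$. For $s>0$ put
\begin{equation}
\Phi_v(s)=a_k\big(1-\Ee e^{-s\sigma_v}\big),\qquad
\Psi_v(s)=a_k\Big(\frac1{\Ee e^{-s\sigma_v}}-1\Big).
\end{equation}
For a leaf $w$ put $\Psi_w(s)=s$. Let $h(x)=x/(1+x)$. A geometric variable $G$ with mean $\tau$ satisfies
\begin{equation}\label{geom}
1-\Ee(1+x)^{-G}=h(\tau x),\qquad x\ge0.
\end{equation}
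Hence, if $c_nT$ is the duration of a visit to $w\in V_k$, then $1-\Ee e^{-sT}=h(\tau_w\Psi_w(s)/a_{k+1})$. For $k<L$ this is \eqref{geom} with $x=\Psi_w(s)/a_{k+1}$, and for $k=L$ it is the Laplace transform of the exponential law. Averaging over the children of $v\in V_{k-1}$ gives the exact recursion
\begin{equation}\label{rec}
\Phi_v(s)=a_k\,h\Big(\frac{\Psi_v(s)}{a_k}\Big)=\frac{a_k}n\sum_{j=1}^nh\Big(\frac{\tau_{vj}\Psi_{vj}(s)}{a_{k+1}}\Big).
\end{equation}

The law of $\sigma_w$ depends only on the depths strictly below $w$. Under $\pp$ these laws, indexed by $w\in V_k$, are therefore i.i.d.\ and independent of $(\tau_w)_{w\in V_k}$. The same holds for $\Phi_w$ and $\Psi_w$.

\subsection{Convergence of the Laplace transforms}\label{sec22}

Let $\kappa_k=\pi\alpha_k/\sin(\pi\alpha_k)$. If $l<L$ and $v\in V_{l-1}$, let $Q_v(\theta)$ be the $\Pp$-probability that a step at $v$ contains a visit on level $l+1$ of duration larger than $\theta c_n$. The next proposition contains all that we use about the environment.

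\begin{proposition}\label{env}
There are constants $b_1,\dots,b_l>0$, with $b_k=\kappa_kb_{k+1}^{\alpha_k}$ for $k<l$, and a set $\Omega'$ with $\pp(\Omega')=1$ on which the following hold for all $s,\theta>0$ and $1\le k\le l$.
\begin{itemize}
\item[(i)] $\Phi_v(s)\to b_ks^{\bar\alpha_k}$, uniformly in $v\in V_{k-1}$.
\item[(ii)] If $s_n\to s$, then $\frac{a_k}n\sum_{j=1}^nh(\tau_{vj}s_n/a_{k+1})\to\kappa_ks^{\alpha_k}$, uniformly in $v\in V_{k-1}$.
\item[(iii)] If $l<L$, then $a_lQ_v(\theta)\to0$, uniformly in $v\in V_{l-1}$.
\end{itemize}
\end{proposition}

It rests on an averaging lemma that involves a single level of the tree.

\begin{lemma}\label{avg}
Fix $1\le k\le L$ and write $\alpha=\alpha_k$. For each $n$ let $(Y_w)_{w\in V_k}$ be i.i.d.\ non-negative variables on $\Omega$, independent of $(\tau_w)_{w\in V_k}$. Assume that $Y_w$ converges in law to some $Y$ as $n\to\infty$, and that $\sup_n\E Y_w^p<\infty$ for some $p>\alpha$.
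\begin{itemize}
\item[(a)] If $k\le l$, then $\pp$-almost surely
\[
\max_{v\in V_{k-1}}\bigg|\frac{a_k}n\sum_{j=1}^nh\Big(\frac{\tau_{vj}Y_{vj}}{a_{k+1}}\Big)-\kappa_kE[Y^\alpha]\bigg|\longrightarrow0.
\]
\item[(b)] For $v\in V_{k-1}$, the sum $U=n^{-1/\alpha}\sum_{j=1}^n\tau_{vj}Y_{vj}$ satisfies
\[
\E e^{-rU}\longrightarrow\exp\big(-\Gamma(1-\alpha)E[Y^\alpha]\,r^\alpha\big),\qquad r>0,
\]
and $\sup_n\E U^{p'}<\infty$ for every $p'\in(0,\alpha)$.
\end{itemize}
\end{lemma}

We derive the proposition from the lemma, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{env}]
\emph{The non-aging levels.} Put $\alpha_{L+1}=1$. We show by downward induction on $k=L+1,\dots,l+1$ that there is a random variable $M_k$ with values in $(0,\infty)$ such that, for $v\in V_{k-1}$ and each $s>0$, under $\pp$,
\begin{equation}\label{linear}
\Psi_v(s)\Longrightarrow sM_k,\qquad\sup_n\E\Psi_v(s)^p<\infty\quad\text{for }0<p<\alpha_k.
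\end{equation}
For $k=L+1$ take $M_{L+1}=1$. Let $l<k\le L$ and assume \eqref{linear} for $k+1$. Put $x_j=\tau_{vj}\Psi_{vj}(s)/a_{k+1}$ and
\[
U=\frac{a_k}n\sum_{j=1}^nx_j=n^{-1/\alpha_k}\sum_{j=1}^n\tau_{vj}\Psi_{vj}(s),
\]
where the second equality is \eqref{low}. The recursion \eqref{rec} gives
\begin{equation}\label{sandwich}
U-\frac n{a_k}U^2\le\Phi_v(s)\le\Psi_v(s)\le U.
\end{equation}
The first inequality follows from $h(x)\ge x-x^2$ and $\sum x_j^2\le(\sum x_j)^2$, and the second from $h(x)\le x$. For the third, concavity gives $h(\Psi_v(s)/a_k)\le h(U/a_k)$, and $h$ is strictly increasing.

Since $\alpha_k<\alpha_{k+1}$, Lemma \ref{avg}(b) applies to $Y_w=\Psi_w(s)$. It bounds the moments of $U$ of order less than $\alpha_k$, and it shows that $U\Rightarrow sM_k$, where $M_k$ is the positive stable variable with
\[
Ee^{-rM_k}=\exp\big(-\Gamma(1-\alpha_k)E[M_{k+1}^{\alpha_k}]\,r^{\alpha_k}\big).
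\]
As $n/a_k\to0$, \eqref{sandwich} proves \eqref{linear}. It also proves
\begin{equation}\label{linear2}
\Phi_v(s)\Longrightarrow sM_k,\qquad v\in V_{k-1},\quad l<k\le L.
\end{equation}

\emph{Parts (i) and (ii).} Lemma \ref{avg}(a) with $Y_w\equiv s$ gives (ii) for the constant sequence $s_n=s$. By \eqref{linear} and $\alpha_l<\alpha_{l+1}$, we may also apply it with $k=l$ and $Y_w=\Psi_w(s)$. In view of \eqref{rec}, this gives (i) for $k=l$, with $b_l=\kappa_lE[M_{l+1}^{\alpha_l}]\in(0,\infty)$. Almost surely these limits hold for all rational $s$ at once. The functions involved increase with $s$ and their limits are continuous. So the limits hold for all $s>0$, and also along sequences $s_n\to s$.

Now let $k<l$ and assume (i) for $k+1$. Since $\Psi_w=\Phi_w/(1-\Phi_w/a_{k+1})$ for $w\in V_k$, both $\min_{w\in V_k}\Psi_w(s)$ and $\max_{w\in V_k}\Psi_w(s)$ tend to $b_{k+1}s^{\bar\alpha_{k+1}}$. Bound $\Psi_{vj}(s)$ in \eqref{rec} by these two numbers and use (ii). This gives (i) for $k$, with $b_k=\kappa_kb_{k+1}^{\alpha_k}$.

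\emph{Part (iii).} For $w\in V_l$ let
\[
\Delta_w=2\Phi_w(1)-\Phi_w(2)=a_{l+1}\,\Ee\big[(1-e^{-\sigma_w})^2\big]\ge0.
\]
By \eqref{linear2}, $2\Phi_w(1)$ and $\Phi_w(2)$ have the same limit in law, so
\[
\E\big[e^{-\Phi_w(2)}(1-e^{-\Delta_w})\big]=\E e^{-\Phi_w(2)}-\E e^{-2\Phi_w(1)}\longrightarrow0.
\]
Since $\Phi_w(2)$ is tight, $\Delta_w\to0$ in probability. Put $Y_w=a_{l+1}\Pp(\sigma_w>\theta)$. Markov's inequality gives $(1-e^{-\theta})^2Y_w\le\Delta_w\le2\Psi_w(1)$. By \eqref{linear}, the hypotheses of Lemma \ref{avg} thus hold with $k=l$ and $Y=0$.

A visit to $w$ contains on average $\tau_wY_w/a_{l+1}$ steps of duration larger than $\theta c_n$. As $\min(1,x)\le2h(x)$, we obtain
\[
a_lQ_v(\theta)\le\frac{2a_l}n\sum_{j=1}^nh\Big(\frac{\tau_{vj}Y_{vj}}{a_{l+1}}\Big).
\]
Lemma \ref{avg}(a) now gives (iii) almost surely for all rational $\theta$. Since $Q_v$ is non-increasing, (iii) holds for all $\theta>0$.
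\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
Let $g(x)$ be either $h(x)$ or $1-e^{-rx}$. The integral $I(g)=\int_0^\infty g(x)\alpha x^{-1-\alpha}dx$ equals $\kappa_k$ in the first case and $\Gamma(1-\alpha)r^\alpha$ in the second. Let $a=a(n)\to\infty$. Integrating out $\tau_w$ by means of \eqref{pareto}, we find
\begin{equation}\label{mean}
a\,\E g\big(a^{-1/\alpha}\tau_wY_w\big)=\E\bigg[Y_w^\alpha\int_{a^{-1/\alpha}Y_w}^\infty g(x)\,\alpha x^{-1-\alpha}dx\bigg]\longrightarrow I(g)\,E[Y^\alpha].
\end{equation}
The limit holds because the variable in brackets converges in law to $I(g)Y^\alpha$ and is bounded in $L^{p/\alpha}$, hence uniformly integrable.

(a) Take $g=h$ and $a=a_k$, so that $a^{1/\alpha}=a_{k+1}$. The sum $\Sigma_v=\sum_jh(\tau_{vj}Y_{vj}/a_{k+1})$ has independent terms with values in $[0,1]$, and its law does not depend on $v$. By \eqref{mean}, $(a_k/n)\E\Sigma_v\to\kappa_kE[Y^\alpha]$. Bernstein's inequality for such a sum reads
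\[
\pp\big(|\Sigma_v-\E\Sigma_v|\ge x\big)\le2\exp\Big(-\frac{x^2}{2\E\Sigma_v+x}\Big),\qquad x>0.
\]
For $x=\varepsilon n/a_k$ the right side is at most $2\exp(-c\,n/a_k)$, with $c=c(\varepsilon)>0$. By \eqref{high} this remains summable in $n$ after multiplication by $|V_{k-1}|=n^{k-1}$. The Borel--Cantelli lemma gives (a).

(b) Take $g(x)=1-e^{-rx}$ and $a=n$. Then $\E e^{-rU}=\big(1-\E g(n^{-1/\alpha}\tau_wY_w)\big)^n$, and \eqref{mean} gives the limit. The equality in \eqref{mean} also gives, for all $n$ and $r$,
\[
\E\big[1-e^{-rU}\big]\le n\,\E g(n^{-1/\alpha}\tau_wY_w)\le\Gamma(1-\alpha)\,r^\alpha\,\E Y_w^\alpha.
\]
Choosing $r=1/x$ shows that $\pp(U>x)\le Cx^{-\alpha}$, with $C$ independent of $n$ and $x$. The moment bound follows.
\end{proof}

\subsection{Proof of the joint convergence of the clocks}

We need the following conditional form of the classical limit theorem for sums of independent positive variables.

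\begin{lemma}\label{sums}
Let $a=a(n)\to\infty$, $b>0$ and $\beta\in(0,1)$. For each $n$ let $\xi_1,\xi_2,\dots$ be non-negative variables that are independent given a $\sigma$-field $\G_n$. Assume that for each $s>0$ there are constants $\varepsilon_n(s)\to0$ with
\[
\sup_i\big|a\,\Ee[1-e^{-s\xi_i}\mid\G_n]-bs^\beta\big|\le\varepsilon_n(s).
\]
Then $A^\nn(t)=\sum_{i\le at}\xi_i$ converges in law, in the $J_1$ topology, to a subordinator $A$ with exponent $bs^\beta$. If $H_n$ are $\G_n$-measurable elements of a Polish space and $H_n\Rightarrow H$, then $(H_n,A^\nn)\Rightarrow(H,A)$ with $H$ and $A$ independent.
\end{lemma}

\begin{proof}
Given $\G_n$, the increments of $A^\nn$ over disjoint intervals are independent. The conditional Laplace transform of the increment over $(t,t']$ is a product of $\lfloor at'\rfloor-\lfloor at\rfloor$ factors, each within $\varepsilon_n(s)/a$ of $1-bs^\beta/a$. It therefore converges uniformly to the constant $\exp(-(t'-t)bs^\beta)$. This gives the convergence of the finite dimensional distributions, jointly with $H_n$, and the independence in the limit.

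It remains to prove that $A^\nn$ is tight. By Aldous's criterion (\cite{Ald78}, or Theorems 16.10 and 16.11 in \cite{Kal}), it is now enough that $A^\nn(\eta_n+\delta_n)-A^\nn(\eta_n)\to0$ in probability, for all uniformly bounded stopping times $\eta_n$ of $A^\nn$ and all positive constants $\delta_n\to0$. The index $\lfloor a\eta_n\rfloor$ is a stopping time for $(\xi_i)$, and the increment is at most the sum of the next $\lceil a\delta_n\rceil$ terms. Since $1-e^{-x}$ is subadditive,
\[
\Ee\Big[1-e^{-(A^\nn(\eta_n+\delta_n)-A^\nn(\eta_n))}\Big]\le\lceil a\delta_n\rceil\,\frac{b+\varepsilon_n(1)}a\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{clocks}]
Fix an environment in $\Omega'$. By \eqref{indep} and Proposition \ref{env}(i), Lemma \ref{sums} applies to each $S_k^\nn$, $k\le l$, with $\G_n=\F_{k-1}$. So the vector of clocks is tight in the product topology, and we only have to identify the limit of its finite dimensional distributions.

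For $k<l$ let $N_k(i)$ be the total number of steps in the first $i$ visits on level $k$, so that $S_k=S_{k+1}\circ N_k$. Put $N_k^\nn(t)=N_k(\lfloor a_kt\rfloor)/a_{k+1}$ for $k<l$, and $N_l^\nn=S_l^\nn$. Then
\begin{equation}\label{compose}
S_k^\nn=N_l^\nn\circ\dots\circ N_k^\nn.
\end{equation}
Let $k<l$, and let $G_i$ be the number of steps in the $i$-th visit on level $k$. Given $\F_{k-1}$ the $G_i$ are independent, and by \eqref{geom}
\[
a_k\,\Ee\big[1-e^{-sG_i/a_{k+1}}\mid\F_{k-1}\big]=\frac{a_k}n\sum_{j=1}^nh\Big(\frac{\tau_{v_ij}\,s_n}{a_{k+1}}\Big),\qquad s_n=a_{k+1}\big(e^{s/a_{k+1}}-1\big)\to s.
\]
By Proposition \ref{env}(ii), Lemma \ref{sums} applies to $N_k^\nn$ as well. The processes $N_1^\nn,\dots,N_{k-1}^\nn$ are $\F_{k-1}$-measurable. Using the lemma for $k=1,\dots,l$ in turn, we obtain
\begin{equation}\label{counts}
(N_1^\nn,\dots,N_l^\nn)\Longrightarrow(A_1,\dots,A_l),
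\end{equation}
where the $A_k$ are independent subordinators, with exponent $\kappa_ks^{\alpha_k}$ for $k<l$ and $b_ls^{\alpha_l}$ for $k=l$.

By Skorohod's representation we may assume that \eqref{counts} holds almost surely. Recall that if $f_n\to f$ in $J_1$, $x_n\to x$ and $f$ is continuous at $x$, then $f_n(x_n)\to f(x)$. Fix $k$ and $t$. Almost surely $A_k$ is continuous at $t$, and each $A_j$ with $j>k$ is continuous at the point $A_{j-1}\circ\dots\circ A_k(t)$, which is independent of $A_j$. So \eqref{compose} gives $S_k^\nn(t)\to A_l\circ\dots\circ A_k(t)$ almost surely. Hence the clocks converge jointly to $(A_l\circ\dots\circ A_k)_{k\le l}$.

Finally, since $b_k=\kappa_kb_{k+1}^{\alpha_k}$, the law of $(A_1,\dots,A_l)$ is realized by
\[
A_l=Z_{R_{l-1},R_l}(b_l\,\cdot),\qquad A_k=b_{k+1}^{-1}Z_{R_{k-1},R_k}(b_k\,\cdot)\quad(k<l).
\]
With this choice $A_l\circ\dots\circ A_k=Z_{R_{k-1},R_l}(b_k\,\cdot)$ for every $k\le l$.
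\end{proof}

\section{Convergence of the correlation function}\label{sec3}

\begin{proof}[Proof of Theorem \ref{aging}]
Fix an environment in $\Omega'$ and $\theta>0$. For a given level $k$ write $T_i=S_k(i)/c_n$. All depths are at least $1$, so $T_i\to\infty$ almost surely as $i\to\infty$. Let
\[
D_k(t)=\min\{T_i:T_i>t\},\qquad t\ge0.
\]
Thus the visit on level $k$ that is in progress at time $c_nt$ ends at time $c_nD_k(t)$. If $D_k(1)>1+\theta$, the event defining $\Pi_k(c_n,\theta c_n)$ occurs. Otherwise it can occur only if the next visit on level $k$ is to the same vertex. By \eqref{indep}, the last coordinate of the next vertex is uniform on $[n]$ and independent of the earlier visits. Hence
\begin{equation}\label{reduce}
0\le\Pi_k(c_n,\theta c_n)-\Pp\big(D_k(1)>1+\theta\big)\le1/n.
\end{equation}

For $u>0$ and $i\ge1$ define the weights
\begin{equation}\label{weights}
\gamma_i(u)=\Ee\big[e^{-uT_{i-1}}-e^{-uT_i}\mid\F_{k-1}\big]=\Ee\big[e^{-uT_{i-1}}\mid\F_{k-1}\big]\,\frac{\Phi_{v_i}(u)}{a_k}.
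\end{equation}
The second equality comes from \eqref{indep}. The weights are non-negative, and their sum telescopes to $1$.

\emph{The aging levels.} Let $k\le l$, $\beta=\bar\alpha_k$ and $r,s>0$. Write $\xi_i=T_i-T_{i-1}$. Since $D_k=T_i$ on $[T_{i-1},T_i)$,
\[
\int_0^\infty se^{-st}e^{-rD_k(t)}\,dt=\sum_{i\ge1}e^{-(r+s)T_{i-1}}\big(e^{-r\xi_i}-e^{-(r+s)\xi_i}\big).
\]
Given $\F_{k-1}$, the last factor is independent of $T_{i-1}$ and has mean $(\Phi_{v_i}(r+s)-\Phi_{v_i}(r))/a_k$. With $F_n(t)=1-\Ee e^{-rD_k(t)}$, we therefore have the identity
\begin{equation}\label{renewal}
\int_0^\infty se^{-st}F_n(t)\,dt=\Ee\sum_{i\ge1}\gamma_i(r+s)\,\frac{\Phi_{v_i}(r)}{\Phi_{v_i}(r+s)}.
\end{equation}
By Proposition \ref{env}(i) the ratios converge uniformly to $(1+s/r)^{-\beta}$, and so does their average \eqref{renewal}.

Let $B$ have distribution function $\Asl_\beta$. For $z>0$, the substitution $y=(1+z)x/(1+zx)$ in $\int_0^1y^{\beta-1}(1-y)^{-\beta}dy$ shows that $E[(1+zB)^{-1}]=(1+z)^{-\beta}$. So $F(t)=1-Ee^{-rt/B}$ satisfies
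\[
\int_0^\infty se^{-st}F(t)\,dt=E\Big[\frac1{1+(s/r)B}\Big]=(1+s/r)^{-\beta}.
\]
For fixed $r$, the functions $F_n$ and $F$ are distribution functions on $[0,\infty)$, because $D_k$ is non-decreasing and right-continuous and $D_k(t)>t$. We have shown that the Laplace--Stieltjes transform of $F_n$ converges to that of $F$. As $F$ is continuous, the continuity theorem \cite[Section XIII.1]{Fel} gives $F_n(1)\to F(1)$, that is,
\[
\Ee e^{-rD_k(1)}\longrightarrow Ee^{-r/B}.
\]
This holds for every $r>0$, so $D_k(1)\Rightarrow1/B$ by the same theorem. Therefore
\[
\Pp\big(D_k(1)>1+\theta\big)\longrightarrow P\Big(B<\frac1{1+\theta}\Big)=\Asl_\beta\Big(\frac1{1+\theta}\Big),
\]
and \eqref{reduce} gives the assertion for $k\le l$.

\emph{The non-aging levels.} Let $l<L$. Since $\Pi_k$ is non-increasing in $k$, it suffices to treat level $l+1$. Let $T_i$, $v_i$ and $\gamma_i$ refer to level $l$. If $D_{l+1}(1)>1+\theta$, then for some $i$ with $T_{i-1}\le1$ the $i$-th visit on level $l$ contains a visit on level $l+1$ of duration larger than $\theta c_n$. By \eqref{indep}, the bound $\mathbf 1\{T_{i-1}\le1\}\le e^{1-T_{i-1}}$ and \eqref{weights},
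\[
\Pp\big(D_{l+1}(1)>1+\theta\big)\le e\,\Ee\sum_{i\ge1}\gamma_i(1)\,\frac{a_lQ_{v_i}(\theta)}{\Phi_{v_i}(1)}\le e\max_{v\in V_{l-1}}\frac{a_lQ_v(\theta)}{\Phi_v(1)}.
\]
The right side tends to $0$ by parts (i) and (iii) of Proposition \ref{env}. Together with \eqref{reduce}, this completes the proof.
\end{proof}

\end{document}
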